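# Closed fireballs weigh nothing: a short proof of the bilinear bound for open call-by-value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Sacerdoti Coen proved that $k$ steps of the fireball calculus, starting from a term of size $n$, can be performed on a RAM in time $O((1+k)n)$. We give a short proof from one observation about the calculus: if closed fireballs are given size zero, then function bodies never grow. It follows that the textbook substitution evaluator meets the bound, provided it does not traverse closed fireballs. The proof needs no environments, renaming, translation of the input, or decoding of machine states. It also gives the sharper bound $O(n+km)$, where $m<n$ measures the largest function body of the input.

## 1. The theorem and earlier proofs

### 1.1 The calculus

We use the fireball calculus of [AS15], where $x$ ranges over variables and $a$ over constant *symbols*:

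$$
\begin{array}{ll}
\text{terms} & t,u,w ::= x \mid a \mid \lambda x.t \mid tu\\
\text{fireballs} & f ::= \lambda x.t \mid A\\
\text{inert terms} & A ::= a \mid Af\\
\text{evaluation contexts} & F ::= \square \mid tF \mid Ff\\
\text{reduction} & F\langle(\lambda x.u)f\rangle \to F\langle u\{x\leftarrow f\}\rangle .
\end{array}
$$

As in [AS15], the free variables of an open input are represented by symbols. So the input is *closed*: it has no free variables, but it may contain symbols. The hole of $F$ lies under no binder. Hence every reduct is closed, and so is every fireball that gets substituted.

Fireballs are normal, by induction, since an inert term is never an abstraction. Every term has at most one redex in evaluation position, also by induction. Indeed, a step of $uw$ can occur

- inside $w$ only if $w$ is not a fireball;
- inside $u$ only if $w$ is a fireball and $u$ is not;
- at the root only if both are fireballs.

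### 1.2 The statement

The cost model is the usual unit-cost RAM. The input is a syntax tree in which variable occurrences point to their binders, and $|t|$ is its number of nodes.

Reducts can be exponentially large. As in [AS15], the output is therefore a term with *explicit substitutions* $s[x\leftarrow u]$, that is, `let`-bindings. Such a term $s$ represents its *unfolding* $s{\downarrow}$, obtained by carrying out all these substitutions.

**Definition.** The *weight* $\|u\|$ of a term $u$ is $0$ if $u$ is a closed fireball. For all other terms,

$$\|x\|=1,\qquad \|\lambda x.u\|=1+\|u\|,\qquad \|uw\|=1+\|u\|+\|w\|.$$

Clearly $\|u\|\le |u|$.

**Theorem 1.** Let $t=t_0\to t_1\to\dots\to t_k$, with $t$ closed and $n=|t|$. Let $m$ be the largest weight of the body of an abstraction in $t$, or $0$ if there is none. Given $t$ and $k$, a RAM computes a term that unfolds to $t_k$, and decides whether $t_k$ is normal, in time

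$$O(n+km).$$

Since $m<n$, this is $O((1+k)\,n)$.

The derivation need not be complete, and $t$ may diverge. The algorithm uses $k$ only to know when to stop.

The bound $O((1+k)n)$ is the main result of [AS15], stated as clause 2 of its final theorem. Clause 1 is the same bound for an auxiliary calculus, used there as a stepping stone. We do not need that calculus, but the appendix derives clause 1 as a corollary, so that the whole statement is covered. No result of [AS15], or of any other paper, is assumed.

### 1.3 Earlier proofs

The original proof [AS15] passes through a calculus with useful sharing and unchaining, and then through a machine with nine transitions and six invariants.

The simplest direct proof I know is that of Accattoli and Guerrieri [AG17]. Their Fast GLAMOUr drops the intermediate calculus, the labels and the unchaining. It keeps a global environment, and so it needs renaming, a read-back that unfolds the environment, and invariants about both.

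Crumbling machines [ACGS19, ACS21] and the positive machine of [ASW25] also have bilinear overhead. They work on a language with explicit sharing, so they additionally need a translation and a proof of its correctness.

The closest idea to ours is the *delimited substitution* of Biernacka, Charatonik and Drab [BCD21, §4]. In a machine for strong call-by-value, they wrap substituted values in markers so that later substitutions share them. They then decode the machine's states and analyse it with a potential function.

### 1.4 What is new

The algorithmic ingredients are classical. We use the CK machine [FF86], substitution by pointers [Wad71], and de Bruijn indices [dB72]. Caching the largest free index of a term is implementation folklore, used for example in the Lean kernel. Lemma 1 below plays the role of the familiar subterm property of calculi with explicit substitutions [AD14].

The contribution is the proof, together with the refined bound. The subterms that need to be shared can be recognised *from the term alone*: they are the closed fireballs. The key invariant is therefore a fact about the plain calculus, and a machine state is just the current term with a cursor. The obligations of [AG17] change as follows.

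| Needed in [AG17] | Here |
|---|---|
| A read-back, and its compatibility with each transition | None: the state is the term |
| Fresh names and invariants about them | None: only closed terms are substituted |
| Stored items unfold to fireballs, and stacks to evaluation contexts | True by the grammar of contexts |
| Separate substitution policies for variables, inert terms and abstractions | One $\beta$-move |
| A subterm invariant and a measure on states | One weight, bounding both search and substitution |

## 2. Proof of Theorem 1

### 2.1 Bodies never gain weight

**Lemma 1.**

1. If $f$ is a closed fireball, then $\|u\{x\leftarrow f\}\|\le\|u\|$.
2. Every abstraction $\lambda x.u$ occurring in a reduct of $t$ has $\|u\|\le m$.

*Proof.* (1) We use induction on $u$. If $x$ is not free in $u$, nothing changes. If $u=x$, the weight drops from $1$ to $0$. Otherwise $u$ is an application or abstraction that is not closed, so its weight is exactly one plus the weights of its children. The weight of $u\{x\leftarrow f\}$ is at most one plus the weights of the substituted children, and the induction hypothesis applies.

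(2) This holds for $t$ by the definition of $m$. Consider a step $F\langle(\lambda x.u)f\rangle\to F\langle u\{x\leftarrow f\}\rangle$. An abstraction of the new term either occurs in $F$, or occurs in $f$, or is $\lambda y.(w\{x\leftarrow f\})$ for an abstraction $\lambda y.w$ of $u$. Since $f$ is closed, (1) shows that the bound is preserved. ∎

### 2.2 Finding the redexes

A *state* is a pair $(F,u)$ of an evaluation context and a term, called the *focus*. The context is kept as a stack of *frames* $w\,\square$ and $\square f$, with the innermost frame on top. The machine starts at $(\square,t)$ and has four moves:

$$
\begin{array}{llcll}
\text{push} & (F,\ uw) &\leadsto& (F\langle u\,\square\rangle,\ w) & \text{if } uw \text{ is not a fireball}\\
\text{swap} & (F\langle u\,\square\rangle,\ f) &\leadsto& (F\langle\square f\rangle,\ u)\\
\text{pop} & (F\langle\square f\rangle,\ A) &\leadsto& (F,\ Af)\\
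\beta & (F\langle\square f\rangle,\ \lambda x.u) &\leadsto& (F,\ u\{x\leftarrow f\}).
\end{array}
$$

**Lemma 2.** Suppose a run from $(\square,t)$ contains $j$ $\beta$-moves and reaches $(F,u)$. Then:

1. $t\to^j F\langle u\rangle$.
2. Exactly one move applies to $(F,u)$, unless $F=\square$ and $u$ is a fireball.
3. The run has at most $3(n+jm)$ moves.

*Proof.* (1) Push, swap and pop leave $F\langle u\rangle$ unchanged. A $\beta$-move is by definition a step of the calculus. In particular, the focus and the terms in the frames are always closed.

(2) A closed term that is not a fireball is an application, so push applies to it. If the focus is a fireball and the stack is nonempty, exactly one of the other three moves applies.

(3) Let $P\ge0$ be the total weight of the focus and the terms in the frames. Initially $P\le n$.

- Push lowers $P$ by exactly $1$.
- Swap only rearranges terms, so it preserves $P$.
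- Pop preserves $P$, since $A$, $f$ and $Af$ all weigh $0$.
- A $\beta$-move raises $P$ by $\|u\{x\leftarrow f\}\|\le\|u\|\le m$, by Lemma 1.

So there are at most $n+jm$ pushes. Each frame is created by one push, changed by at most one swap, and removed by at most one pop or $\beta$-move. This accounts for every move. ∎

### 2.3 The cost of a move

Write terms with de Bruijn indices, starting from $1$. Store each node as an immutable record with pointers to its children. Records may be shared. Each record also holds two fields.

- The largest free index $h$, which is $0$ exactly for closed terms:
$$h(i)=i,\qquad h(a)=0,\qquad h(uw)=\max(h(u),h(w)),\qquad h(\lambda u)=\max(h(u)-1,\,0).$$
- A bit saying whether the term is inert. It is set for symbols, and for $uw$ when $u$ is inert and $w$ is inert or an abstraction.

Both fields are computed in constant time when a record is created. Thus the tests "is a fireball" and "is a closed fireball" take constant time, and so do push, swap and pop. One traversal of the input, recording the depth of each binder, builds this representation in time $O(n)$.

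For a $\beta$-move on $(\lambda u)f$, compute $\mathrm{sub}(u,1)$, using the first clause that applies:

$$
\mathrm{sub}(w,i)=
\begin{cases}
\text{the pointer } w & \text{if } w \text{ is a closed fireball},\\
\text{the pointer } f & \text{if } w \text{ is the index } i,\\
\text{a new copy of } w & \text{if } w \text{ is another index},\\
\text{a new record } \lambda\,\mathrm{sub}(w',i+1) & \text{if } w=\lambda w',\\
\text{a new record } \mathrm{sub}(w',i)\ \mathrm{sub}(w'',i) & \text{if } w=w'w''.
\end{cases}
$$

This is ordinary substitution. It skips only closed terms, which substitution leaves unchanged. No index needs shifting, because $f$ and $\lambda u$ are closed.

By the definition of weight, exactly $\|u\|$ calls get past the first clause, and each makes at most two further calls. By Lemma 1, a $\beta$-move therefore costs $O(1+m)$.

### 2.4 Conclusion

Run the machine until it halts or is about to make its $(k+1)$-st $\beta$-move. By Lemma 2 this takes at most $3(n+km)$ moves. Each costs $O(1)$, except that at most $k$ of them cost $O(m)$ more. The total time is $O(n+km)$.

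If the machine has halted after $j\le k$ $\beta$-moves, then $t_j$ is a fireball, so $j=k$ and $t_k$ is normal. Otherwise it has made exactly $k$ $\beta$-moves and $t_k$ is reducible. In both cases the state $(F,u)$ satisfies $F\langle u\rangle=t_k$. Plugging $u$ into $F$ creates one record per frame and yields a record for $t_k$ within the same bound.

It remains to print this record with explicit substitutions. *Every non-closed record has at most one incoming pointer.* This holds for the input tree, and each later operation builds a tree of new records whose pointers to old records go only to closed ones.

Name the closed records $z_1,\dots,z_r$ in order of creation. Let $u_i$ be the term read downwards from $z_i$, stopping at any other closed record and writing its name. Name the bound variables of $u_i$ by their depth. If $z$ names the record for $t_k$, then

$$z\,[z_r\leftarrow u_r]\cdots[z_1\leftarrow u_1]$$

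unfolds to $t_k$. Each record is expanded at most once, so printing also takes time $O(n+km)$. This proves Theorem 1. ∎

## 3. Where the usual difficulties went

Let $\delta=\lambda x.xx$, and consider $\delta(\delta(\cdots(\delta a)))$ with $k$ copies of $\delta$. Its normal form has $2^k$ leaves. Here $m=3$, and each $\beta$-move creates a single record whose two pointers lead to the previous result. That record is a closed fireball, so neither the search nor a later substitution enters it. The running time is $O(k)$.

More generally, the three optimisations of the earlier machines need no separate treatment. Inert arguments are never copied, because they are closed fireballs. An abstraction passed as an argument is entered only when it is applied, for the same reason. Chains of renamings cannot form, because a variable is replaced directly by a pointer to a fireball.

## Appendix. The clause about the auxiliary calculus

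Nothing above depends on this appendix. It derives the bound for the *Unchaining* calculus of [AS15] by using our machine to locate its redexes.

### Definitions from [AS15]

Terms may now contain explicit substitutions (ES), and $v$ ranges over abstractions. The contexts are

$$
\begin{array}{ll}
L ::= \square\mid L[x\leftarrow s], &
S ::= \square\mid Ss\mid sS\mid S[x\leftarrow s],\\
I ::= \square\mid I\langle x\rangle[x\leftarrow I']\mid I[x\leftarrow s],\quad &
C ::= S\langle x\rangle[x\leftarrow I]\mid C\langle x\rangle[x\leftarrow I]\mid S\langle C\rangle .
\end{array}
$$

The *start* $C^x$ of a chain context $C$ is defined by

$$(S\langle y\rangle[y\leftarrow I])^x=S[y\leftarrow I\langle x\rangle],\qquad (C\langle y\rangle[y\leftarrow I])^x=C^y[y\leftarrow I\langle x\rangle],\qquad (S\langle C\rangle)^x=S\langle C^x\rangle .$$

*Evaluable* contexts are defined inductively:

- $\square$ is evaluable.
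- $sS$ is evaluable if $S$ is.
- $Ss$ is evaluable if $S$ is and $s{\downarrow}$ is a fireball.
- $S[x\leftarrow s]$ is evaluable if $S\{x\leftarrow s{\downarrow}\}$ is and $s{\downarrow}$ is a fireball.

A context is *useful* if it is evaluable and has the form $S\langle Lu\rangle$. Each of the three rules requires its context $U$ to be useful:

$$
\begin{array}{lll}
(\mathrm m) & S\langle L\langle\lambda x.r\rangle u\rangle\multimap S\langle L\langle r[x\leftarrow u]\rangle\rangle, & U=S\langle\square u\rangle;\\
(\mathrm{es}) & S\langle S'\langle x\rangle[x\leftarrow L\langle v\rangle]\rangle\multimap S\langle L\langle S'\langle v\rangle[x\leftarrow v]\rangle\rangle, & U=S\langle S'[x\leftarrow L\langle v\rangle]\rangle;\\
(\mathrm{ec}) & S\langle C\langle x\rangle[x\leftarrow L\langle v\rangle]\rangle\multimap S\langle L\langle C\langle v\rangle[x\leftarrow v]\rangle\rangle, & U=S\langle C^x[x\leftarrow L\langle v\rangle]\rangle .
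\end{array}
$$

*Structural equivalence* $\equiv$ is generated by the following axioms. They apply outside abstractions, whenever no variable is captured or set free.

$$
\begin{array}{ll}
s[x\leftarrow u][y\leftarrow w]\equiv s[y\leftarrow w][x\leftarrow u],\quad & s[x\leftarrow u[y\leftarrow w]]\equiv s[x\leftarrow u][y\leftarrow w],\\
(s[x\leftarrow u])\,w\equiv(sw)[x\leftarrow u], & s\,(w[x\leftarrow u])\equiv(sw)[x\leftarrow u].
\end{array}
$$

In [AS15] a derivation is implemented up to $\equiv$. So clause 1 reads as follows.

**Corollary 2.** Let $t$ be closed and without ES, let $n=|t|$, and let $t\multimap^{\ell}s$. Given $t$ and $\ell$, a RAM computes a term structurally equivalent to $s$ in time $O((1+\ell)n)$.

*Proof.* Keep all bound names distinct. No rule acts inside an abstraction, so every abstraction along the derivation is a renamed copy of one in $t$. It therefore has size at most $n$ and contains no ES.

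**Flattening.** For any term $s$ of the derivation, let $s^\circ$ be $s$ with its ES deleted. For each ES $[x\leftarrow u]$ of $s$, nested ones included, put $E(x)=u^\circ$. The last three axioms float all ES to the top:

$$s\equiv s^\circ[x_1\leftarrow E(x_1)]\cdots[x_p\leftarrow E(x_p)],$$

where the free variables of each entry are defined further to the right. Any two orders with this property are related by swaps of adjacent independent entries, that is, by the first axiom. So it suffices to compute $(s^\circ,E)$ and then sort $E$ topologically, in linear time.

The axioms preserve unfolding. Hence $s{\downarrow}=\sigma(s^\circ)$, where the substitution $\sigma$ is defined recursively by $\sigma(x)=\sigma(E(x))$.

**The effect of a step.** Consider a step from $s$ with useful context $U$. When flattening or unfolding a context, treat its hole as a symbol. Induction on evaluability shows that $U{\downarrow}=\sigma(U^\circ)$ is an evaluation context. The case of the last rule uses $(S[x\leftarrow u]){\downarrow}=(S\{x\leftarrow u{\downarrow}\}){\downarrow}$.

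Since $U$ is useful, we can write $U^\circ=G\langle\square w\rangle$ and $s^\circ=G\langle gw\rangle$. The rules act on $(s^\circ,E)$ as follows.

- In (m), $g=\lambda x.r$. The step replaces $gw$ by $r$ and adds the entry $E(x)=w$.
- In (es), $g$ is a variable with $E(g)=v$. The step replaces this occurrence of $g$ by a copy of $v$.
- In (ec), $g$ is a variable $y_1$, and for some $q\ge2$,
$$E(y_1)=y_2,\quad\dots,\quad E(y_{q-1})=y_q,\quad E(y_q)=v.$$
The step replaces the entry $E(y_{q-1})$ by a copy of $v$.

For the last item, induction on $I$ shows that $I^\circ$ either is the hole, or is a variable from which entries lead through variables to the hole. Induction on $C$ concatenates these paths, starting from the variable at the hole of $C^x$.

In every case $\sigma(g)$ is an abstraction, so $gw$ sits at the position of the unique redex of $s{\downarrow}$. Rules (es) and (ec) change neither $\sigma$ nor $s{\downarrow}$. Rule (m) contracts that redex and extends $\sigma$ by the fireball $\sigma(x)=\sigma(w)$. In particular, every $\sigma(x)$ is a fireball.

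**The algorithm.** Store $s^\circ$ as a mutable tree with parent pointers, with each variable occurrence pointing to a cell for its entry. Run the machine of §2.2 on $t$ alongside it, and keep a cursor in $s^\circ$ at the position of the machine's focus. Variables unfold to fireballs, and push never enters a fireball. So the cursor stays within $s^\circ$ and follows each move in constant time.

When the machine's next move is $\beta$, the cursor is at $g$. If $g$ is a variable, walk its chain $y_1,\dots,y_q$ once and remember it (here $q\ge1$). By the description above, the next $q$ steps replace $E(y_{q-1}),\dots,E(y_1)$, and finally $g$, by fresh copies of $v$. Perform them, at cost $O(n)$ each. Once $g$ is an abstraction, perform (m) in constant time and let the machine make its $\beta$-move. Stop as soon as $\ell$ steps have been performed.

The machine makes at most $\ell$ $\beta$-moves, so by §2 it costs $O((1+\ell)n)$. The steps themselves cost $O(\ell n)$. Each walk is paid for by the $q$ steps that follow it, except possibly the last walk. Its length is at most the number of entries, which is at most $\ell$. ∎

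## References

- **[ACGS19]** B. Accattoli, A. Condoluci, G. Guerrieri, C. Sacerdoti Coen. Crumbling abstract machines. PPDP 2019. arXiv:1907.06057.
- **[ACS21]** B. Accattoli, A. Condoluci, C. Sacerdoti Coen. Strong call-by-value is reasonable, implosively. LICS 2021. arXiv:2102.06928.
- **[AD14]** B. Accattoli, U. Dal Lago. Beta reduction is invariant, indeed. CSL-LICS 2014.
- **[AG17]** B. Accattoli, G. Guerrieri. Implementing open call-by-value. FSEN 2017. arXiv:1701.08186. Journal version: Abstract machines for open call-by-value, *Science of Computer Programming* 184, 2019.
- **[AS15]** B. Accattoli, C. Sacerdoti Coen. On the relative usefulness of fireballs. LICS 2015, 141–155. arXiv:1505.03791.
- **[ASW25]** B. Accattoli, C. Sacerdoti Coen, J.-H. Wu. Positive sharing and abstract machines. 2025. arXiv:2506.14131.
- **[BCD21]** M. Biernacka, W. Charatonik, T. Drab. Strong call by value is reasonable for time. 2021. arXiv:2102.05985.
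- **[dB72]** N. G. de Bruijn. Lambda calculus notation with nameless dummies. *Indagationes Mathematicae* 34, 1972.
- **[FF86]** M. Felleisen, D. P. Friedman. Control operators, the SECD-machine, and the λ-calculus. *Formal Description of Programming Concepts III*, 1986.
- **[Wad71]** C. P. Wadsworth. *Semantics and Pragmatics of the Lambda-Calculus.* PhD thesis, Oxford, 1971.
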